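\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\varphi}
\newcommand{\ind}{\operatorname{ind}}
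\newcommand{\ord}{\operatorname{ord}}
\newcommand{\num}{\operatorname{num}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\title[The index of Eisenstein ideals at arbitrary level]{On the index of Eisenstein ideals at arbitrary level and the support of the rational cuspidal group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11G18}
\keywords{Cuspidal group, Eisenstein ideals}

\begin{abstract}
Let $\cI^D_{M,N}$ be one of Yoo's Eisenstein ideals in the Hecke ring of weight $2$ for $\G_0(N)$. Its index is known locally at the odd primes whose square does not divide $N$. We give a formula for the index that holds for every $N$. It is exact at every prime $\ell\geq 5$, and it holds up to an absolutely bounded factor at $2$ and $3$, which we determine in many cases. At level $\ell^r$ the index grows like $\ell^{3r/2}$, which is faster than the exponent of the rational torsion of $J_0(\ell^r)$. We also decide, with no hypothesis, which rational Eisenstein primes lie in the support of the rational cuspidal group. Yoo conjectured that all of them do. This is true apart from one explicit family in characteristic $3$, which begins at level $90$.
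\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For a positive integer $N$, let $J_0(N)$ be the Jacobian of $X_0(N)$, and let $\T(N)$ be the ring generated by all the Hecke operators $T_n$ acting on it. A maximal ideal $\fm$ of $\T(N)$ of residue characteristic $\ell$ is a \textsf{rational Eisenstein prime} if its semisimple Galois representation is the sum of the trivial character and the mod $\ell$ cyclotomic character. The \textsf{rational cuspidal group} $\cC(N)$ consists of the rational points of the subgroup of $J_0(N)$ generated by differences of cusps.

For prime $N$, Mazur \cite{M77} proved that the index of the Eisenstein ideal is the order of $\cC(N)$, namely the numerator of $\frac{N-1}{12}$. For squarefree $N$, the corresponding indices were found up to powers of $2$ by Ohta \cite{Oh14} and Yoo \cite{Yoo16}. For general $N$, Yoo \cite{Yoo19} introduced the following ideals. Write the product of the primes dividing $N$ as $N^\rad=MQD$, where $D^2 \mid N$ and $MD\neq 1$, and let $\fS_0(N)$ be the set of pairs $(M,D)$ that arise in this way. Put
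\[
\cI^D_{M,N}:=(T_p-1 \text{ for } p\mid M,\quad T_p-p \text{ for } p\mid Q,\quad T_p \text{ for } p\mid D,\quad T_p-p-1 \text{ for } p\nmid N).
\]
Every rational Eisenstein prime contains one of these ideals. The quotient $\T(N)/\cI^D_{M,N}$ is finite and cyclic, and we denote its order by $\ind(M,N,D)$. Yoo constructed a point $\cC^D_{M,N}\in \cC(N)$ killed by $\cI^D_{M,N}$, computed its order $\ord(M,N,D)$, and proved the following.

\begin{thm}[{\cite[Th. 1.3 and 6.1]{Yoo19}}]\label{thm:yoo}
Let $\ell$ be a prime with $\ell^2\nmid N$. If $\ell=2$, assume that $QD$ is odd and greater than $1$. Then $\ind(M,N,D)$ and $\ord(M,N,D)$ have the same $\ell$-part. In particular, if $\fm=(\ell,\cI^D_{M,N})$ is maximal, then $\cC(N)[\fm]\neq 0$.
\end{thm}

He expected that the assumptions on $\ell$ could be removed.

\begin{conj}[{\cite[Conj. 1.2 (2), (4)]{Yoo19}}]\label{conj}
Let $N$ be non-squarefree.
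\begin{enumerate}
\item Up to powers of $2$, the number $\ind(M,N,D)$ is the order of a cuspidal divisor.
\item Every rational Eisenstein prime $\fm$ satisfies $\cC(N)[\fm]\neq 0$.
\end{enumerate}
\end{conj}

The later index computation in \cite[\S 4]{Yoo23} again requires $\ell$ to be odd with $\ell^2\nmid N$. The results of Ren \cite{Ren} and of Banerjee, Kumar and Majumdar \cite{BKM} on the support of the full cuspidal group also restrict the residue characteristic. Najman, Nie, Wei, Zhu and Zou \cite[Th. 1.1]{NNWZZ} have recently proved the generalized Ogg conjecture: every rational torsion point of $J_0(N)$ is the class of a Galois-stable cuspidal divisor. Their proof does not use Eisenstein ideals, and we will see that the index can be much larger than the order of any such point.

\vspace{2mm}
In this paper we treat all $N$ and all $\ell$. Let $e(p)$ be the exponent of $p$ in $N$. Put $\delta=D$ if $M=1$ and $D$ is a prime with $e(D)$ even, and $\delta=1$ otherwise. Define
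\[
\cM(M,N,D):=\frac{1}{24\,\delta}\prod_{p\mid M}(p-1)\prod_{p\mid Q}p^{e(p)-1}(p^2-1)\prod_{p\mid D}p^{\lfloor 3e(p)/2\rfloor-2}(p^2-1).
\]
We call $M$ \textsf{exceptional} if all its prime factors are congruent to $2$ modulo $3$ and $9$ divides $\prod_{p\mid M}(p+1)$. We write $\num$ for the numerator.

\begin{thm}\label{thm:main}
For every $N$ and every $(M,D)\in\fS_0(N)$, we have
\[
\ind(M,N,D)=2^\alpha 3^\beta\cdot\num \cM(M,N,D)\qquad\text{with}\quad -2\leq\alpha\leq 3,\quad 0\leq \beta\leq 1.
\]
The integers $\alpha$ and $\beta$ satisfy the following.
\begin{enumerate}
\item Assume that $3\nmid D$ or that $e(3)$ is even. Then $\beta=1$ exactly in these cases:
\begin{enumerate}[(a)]
\item $M$ is exceptional, $Q=3$, $D=1$ and $e(3)\geq 2$;
\item $M$ is exceptional, $Q=1$, $D=3$ and $e(3)=2$;
\item $M=1$, $D=3$, $e(3)=2$, and $Q>1$ is a product of primes congruent to $1$ modulo $3$.
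\end{enumerate}
\item If $QD$ is odd and greater than $1$, then $\alpha=0$. If $QD=1$, then
\[
\ind(M,N,1)=\num\big(\varepsilon\,\p(M)/24\big),
\]
where $\varepsilon$ is the largest divisor of $\gcd(8,4M)$ that divides $p+1$ for every odd prime $p\mid M$.
\end{enumerate}
\end{thm}

Our second theorem settles Conjecture \ref{conj}(2).

\begin{thm}\label{thm:support}
Let $N$ be any positive integer and let $\fm\subseteq\T(N)$ be a rational Eisenstein prime. Then $\cC(N)[\fm]=0$ if and only if
\[
e(3)=2,\qquad M=N^\rad/3 \text{ is exceptional},\qquad \text{and}\qquad \fm=(3,\cI^3_{M,N}).
\]
Whenever $N$ satisfies the first two conditions, $(3,\cI^3_{M,N})$ is maximal. The smallest such level is $90$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} bounds $\beta$, but does not determine it, when $3\mid D$ and $e(3)$ is odd. The same is true of $\alpha$ when $QD$ is even. In the first case both values of $\beta$ occur (Remark \ref{rem:54}). In the second case $\alpha$ depends on quadratic residue symbols between the prime factors of $N$, even when $N$ is squarefree (Proposition \ref{prop:legendre}).
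\end{rem}

We outline the proof of Theorem \ref{thm:main}. The main case is $\ell\mid QD$. Since Mazur's work, lower bounds for the index have come from cuspidal divisors, and upper bounds from residues of an Eisenstein series on the component of $X_0(N)_{\mathbb{F}_\ell}$ through $\infty$. Here the first bound is in general too small, and those residues vanish. We use Serre duality to express the index through the values, at the other cusps, of modular functions with integral $q$-expansion at $\infty$ (Proposition \ref{prop:formula}). Intersection theory on the Katz--Mazur model of $X_1(\ell^r)$ restricts these values (Proposition \ref{prop:values}). When $\ell\mid D$, splitting the $q$-expansion into progressions modulo $\ell^{\lfloor r/2\rfloor}$ exhibits the relevant values as traces from a cyclotomic field, and the different of this field accounts for the extra factor of about $\ell^{r/2}$. The matching upper bound comes from a form of weight $4$ and from Eisenstein series of weight $1$. Sections \ref{sec:index} and \ref{sec:small} contain the proof of Theorem \ref{thm:main}, and Section \ref{sec:support} that of Theorem \ref{thm:support}.

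\vspace{2mm}
As an application, the divisor in Conjecture \ref{conj}(1) cannot in general be taken to be rational.

\begin{cor}
Let $\ell\geq 5$ be a prime and let $r\geq 2$. Then
\[
\ind(1,\ell^r,\ell)=\ell^{\lceil 3r/2\rceil-3}\cdot\frac{\ell^2-1}{24}.
\]
If $r\geq 5$, the $\ell$-part of this number does not divide the order of any rational torsion point of $J_0(\ell^r)$.
\end{cor}
\begin{proof}
The formula is a case of Theorem \ref{thm:main}. By \cite[Prop. 3]{Lg97} (see also \cite[Lem. 4.5]{Yoo19}), $\ell^{r-1}(\ell^2-1)$ times any Galois-stable cuspidal divisor of degree $0$ is the divisor of a product of integral powers of the forms $\Delta(\ell^iz)$. So $\ell^{r-1}(\ell^2-1)$ kills the rational torsion, by \cite[Th. 1.1]{NNWZZ}.
\end{proof}

\subsection{Notation}\label{sec:notation}
The letters $p$ and $\ell$ denote primes, $\p$ is Euler's function, $q=e^{2\pi iz}$ and $\zeta_n=e^{2\pi i/n}$. For $f=\sum a_n(f)q^n$ we put $V_df=f(dz)$ and $U_df=\sum a_{dn}(f)q^n$. The positive denominator of $x\in\Q$ is $\den(x)$.

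Once $\ell$ is chosen, we write
\[
N=N'\ell^r \text{ with } \ell\nmid N',\qquad s=\lfloor r/2\rfloor,
\]
and fix a valuation $v$ on $\overline{\Q}\subset\C$ with $v(\ell)=1$. Let $K$ be the field generated by the roots of unity of order prime to $\ell$, and let $\cO$ be its valuation ring for $v$. This is a discrete valuation ring with uniformizer $\ell$ and residue field $\overline{\mathbb{F}}_\ell$. For $(M,D)\in \fS_0(N)$ we put
\[
k=v(\ind(M,N,D)),\qquad a=v\Big(\frac1{24}\prod_{p\mid M}(p-1)\prod_{p\mid QD}(p^2-1)\Big),\qquad \cM=\cM(M,N,D).
\]
If $\ell\mid QD$, then
\begin{equation}\label{eq:vM}
v(\cM)=\begin{cases}
a+r-1&\text{if }\ell\mid Q,\\
a+r+s-3&\text{if } MD=\ell\text{ and $r$ is even},\\
a+r+s-2&\text{otherwise.}
\end{cases}
\end{equation}

\section{Background}\label{sec:background}

\subsection{Cusps and constant terms}\label{sec:cusps}
A fraction $x=b/c$ with $c=\den(x)$ defines a cusp of $X_0(N)$ of level $d=\gcd(c,N)$ and width $N/\gcd(d^2,N)$. The cusps of level $d$ are classified by the class of $bc/d$ in $(\Z/\gcd(d,N/d))^\times$. They are defined over $\Q(\zeta_{\gcd(d,N/d)})$, and the automorphism $\zeta\mapsto\zeta^t$ multiplies this class by $t^{-1}$ \cite[Th. 1.3.1]{Ste82}.

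For a form $f$ of weight $\kappa$ that is holomorphic at $x\in\Q$, put
\[
f[x]:=\lim_{y\to0^+}(iy)^\kappa f(x+iy).
\]
The constant term of $f$ at $x$ is $(-\den(x))^\kappa f[x]$. The symbol $f[x]$ is multiplicative in $f$ and compatible with translations, and
\begin{equation}\label{eq:UV}
(V_df)[x]=d^{-\kappa}f[dx],\qquad (U_df)[x]=d^{\kappa-1}\sum_{j \bmod d}f\Big[\frac{x+j}{d}\Big].
\end{equation}
If $f$ has weight $2$ for $\G_0(N)$, the residue $\Res_x(f)$ of $f\,dq/q$ on $X_0(N)$ is the product of the width and the constant term.

\subsection{The Eisenstein series}\label{sec:eis}
Let $G=-\frac1{24}+\sum_{n\geq1}\sigma(n)q^n$. For $(M,D)\in\fS_0(N)$, put
\[
E=E^D_{M,N}:=\prod_{p\mid MD}(1-pV_p)\prod_{p\mid QD}(1-V_p)\,G.
\]
Since $MD\neq1$, this is a modular form of weight $2$ for $\G_0(N)$. It is the normalized eigenform whose eigenvalues define $\cI^D_{M,N}$, and $a_0(E)=0$ if $QD\neq1$. From $G[x]=-\frac1{24}\den(x)^{-2}$ and \eqref{eq:UV} we get
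\begin{equation}\label{eq:E}
E[x]=-\frac{1}{24\den(x)^2}\prod_{p\mid M}\frac{p-1}{p}\prod_{p\mid Q}\frac{p^2-1}{p^2}\prod_{p\mid D}\frac{p^2-1}{p^3}\prod_{p\mid N}u_p(x).
\end{equation}
Here $u_p(x)$ depends on the exponent $i$ of $p$ in $\den(x)$ as follows:
\[
\begin{array}{c|ccc}
 & i=0&i=1&i\geq2\\ \hline
p\mid M&1&-p&-p\\
p\mid Q&1&0&0\\
p\mid D&p-1&-p^2&0
\end{array}
\]

\begin{lem}\label{lem:dual}
Let $(M,D)\in\fS_0(N)$.
\begin{enumerate}
\item An integer $t\geq 1$ divides $\ind(M,N,D)$ if and only if some $f\in S_2(\G_0(N),\Z)$ satisfies $a_n(f)\equiv a_n(E) \pmod t$ for all $n\geq1$.
\item If $p\mid M$ and $p^2\mid N$, then $\ind(M,N,D)=\ind(M,N/p,D)$.
\item There is a function $h\in\Q(X_0(N))$, regular away from $\infty$, such that $h=\sum_{n\geq1}c_nq^{-n}+O(q)$ with $c_n\in\Z$ and
\[
\ind(M,N,D)=-\sum_{\text{cusps }x\neq\infty}\Res_x(E)\,h(x).
\]
\end{enumerate}
\end{lem}
\begin{proof}
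The ideal $\cI^D_{M,N}$ is spanned over $\Z$ by the elements $T_n-a_n(E)$. So (1) follows from the perfect pairing $(T,f)\mapsto a_1(Tf)$ between $\T(N)$ and $S_2(\G_0(N),\Z)$. In (2), the series $E$ is the same at both levels, $U_pE=E$, and $U_p$ maps forms of level $N$ to forms of level $N/p$. Hence (2) follows from (1).

Write the element $\ind(M,N,D)$ of $\cI^D_{M,N}$ in terms of the $T_n-a_n(E)$. This gives a relation $\sum c_nT_n=0$ in $\T(N)$, with $c_n\in \Z$ and $\sum c_na_n(E)=\ind(M,N,D)$. Then $\sum c_na_n(f)=0$ for every cusp form $f$. By Serre duality, $\sum c_nq^{-n}$ is the principal part of a function $h$ with no other pole, and we may take its constant term to be $0$. The residue theorem for $hE\,dq/q$ gives (3).
\end{proof}

\subsection{The cuspidal divisor}
The point $\cC^D_{M,N}$ is, up to sign, the class of the primitive integral divisor $C^D_{M,N}$ proportional to $\sum_x\Res_x(E)\,(x)$. We use the following results, which carry no restriction on $\ell$.

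\begin{thm}[{\cite[Th. 3.3, Th. 4.3, Cor. 4.4, Th. 4.10]{Yoo19}}]\label{thm:known}\leavevmode
\begin{enumerate}
\item Let $\fm$ be a rational Eisenstein prime containing $\ell$. Let $M$ be the product of the primes $p\mid N$ with $T_p-1\in\fm$, and $D$ the product of the primes with $p^2\mid N$ and $T_p\in\fm$. Then $(M,D)\in\fS_0(N)$ and $\fm=(\ell,\cI^D_{M,N})$.
\item For $(M,D)\in\fS_0(N)$, the point $\cC^D_{M,N}$ is killed by $\cI^D_{M,N}$, and
\[
\ord(M,N,D)=\num\Big(\frac{\mathsf h}{24}\prod_{p\mid M}(p-1)\prod_{p\mid Q}p^{e(p)-1}(p^2-1)\prod_{p\mid D}p^{e(p)-2}(p^2-1)\Big).
\]
Here $\mathsf h=2$ if $M$ is prime, $Q\mid 2$ and $D=1$, or if $M=Q=1$ and $D=2$. Otherwise $\mathsf h=1$.
\end{enumerate}
\end{thm}

Neither $\ord(M,N,D)$ nor $\cM$ depends on $e(p)$ for $p\mid M$. So Theorem \ref{thm:yoo} and Lemma \ref{lem:dual}(2) give
\begin{equation}\label{eq:ordinary}
k=v(\ord(M,N,D))=v(\num\cM)\qquad\text{if $\ell\nmid QD$, unless $\ell=2$ and $QD=1$.}
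\end{equation}

\section{Modular functions with integral $q$-expansion}\label{sec:functions}
In this section we fix $\ell$, an integer $r\geq0$, and an integer $L\geq3$ prime to $\ell$. We put $\G=\G_1(\ell^r)\cap\G(L)$. In applications, $L$ is any sufficiently divisible such integer. The \textsf{depth} of $x\in\Q$ is $\min\{r,v(\den(x))\}$, and $\infty$ has depth $r$. Let $\cB$ be the ring of modular functions for $\G$ whose poles are cusps of depth $r$ and whose expansion at $\infty$ lies in $\cO((q^{1/L}))$.

\subsection{The integral model}
Let $\cX/\cO$ be the compactified moduli scheme of elliptic curves with a Drinfeld point $P$ of exact order $\ell^r$ and a full level $L$ structure of fixed determinant. We identify $\cX(\C)$ with the modular curve of $\G$ by sending $z$ to the curve $\C/(\Z+\Z\ell^rz)$, with $P=z$ and level structure $(1/L,\ell^rz/L)$.

We need the following facts from \cite[Th. 5.1.1, Ch. 10, Th. 13.5.4]{KM85}. The scheme $\cX$ is regular, proper and flat over $\cO$. Its special fiber has irreducible components $Z_0,\dots,Z_r$, any two of which meet exactly at the supersingular points. The multiplicity of $Z_i$ is $\p(\ell^{r-i})$. Over the ordinary part of $Z_i$, the image of $P$ in the \'etale quotient of the $\ell$-divisible group has order $\ell^i$. The Tate curve shows that the cusps of depth $i$ specialize to $Z_i$, and that $\ell^iP$ is a primitive $\ell^{r-i}$-th root of unity near them. The completion of $\cX$ along a cusp of depth $r$ is $\cO[[q^{1/L}]]$.

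Consider a function or differential on $\cX_K$ with poles only at cusps. It has an integral expansion at a given cusp of depth $r$ if and only if it is regular at the generic point of $Z_r$. So integrality at $\infty$ implies integrality at every cusp of depth $r$. These cusps have width prime to $\ell$, and the residue theorem gives the following.

\begin{lem}\label{lem:res}
Let $F\in\cO((q))$ be a meromorphic form of weight $2$ for $\G_0(N'\ell^r)$, holomorphic away from the cusps of depth $r$. Then $\Res_x(F)\in\cO$ for each cusp $x$ of depth $r$. The sum of the residues at the remaining cusps also lies in $\cO$.\qed
\end{lem}

For $0\leq i<r$, let $Y_i$ be the effective Cartier divisor on which $\ell^iP=0$. Its support is $Z_0\cup\dots\cup Z_i$. At the ordinary points and cusps of this support it is cut out, \'etale locally, by $\zeta-1$ with $\zeta$ a primitive $\ell^{r-i}$-th root of unity. Hence $Y_i=\sum_{j\leq i}\ell^{i-j}Z_j$. Since $Y_i$ is a pullback of the zero section, its conormal sheaf is the restriction of the Hodge bundle $\underline\omega$. Thus $Y_i\cdot Z_j=-\deg(\underline\omega|_{Z_j})$ for $j\leq i$. Put $Y_{-1}=0$ and $F_i=Y_{r-1}-Y_i$ for $-1\leq i<r$. Then
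\begin{equation}\label{eq:F}
F_i\cdot Z_j=0\qquad\text{for } j\leq i.
\end{equation}

\subsection{Values at the cusps}
\begin{prop}\label{prop:values}
Let $h\in\cB$.
\begin{enumerate}
\item The function $h$ is regular on $\cX$ away from the cusps of depth $r$. Its values at the cusps of depth less than $r$ are integral and congruent to each other modulo the maximal ideal. If $r\geq 1$ and these values are units, then $h$ has no zero with supersingular reduction.
\item Either $v(h(x))\geq\frac1{\ell-1}$ for all $x$ of depth less than $r$, or there is an $i$ with $0\leq i<r$ such that
\[
v(h(x))=\frac1{\ell-1}-\frac1{\p(\ell^{r-i})}\qquad\text{for all $x$ of depth $i$.}
\]
\item If $\gamma\in\G(\ell^r)$ and $x$ has depth less than $r$, then $v(h(\gamma x)-h(x))\geq\frac1{\ell-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\dv(h)=W+H$ with $W$ vertical and $H$ horizontal. The coefficient of $Z_r$ in $W$ is non-negative, and $H\cdot Z_j\geq0$ for $j<r$. We claim that
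\begin{equation}\label{eq:claim}
\text{if $W-F_i$ has non-negative coefficients at $Z_{i+1},\dots,Z_r$, then $W\geq F_i$.}
\end{equation}
Indeed, write $W-F_i=W^+-W^-$ with $W^\pm$ effective and without common component. Then $W^-$ is supported on $Z_0\cup\dots\cup Z_i$, so \eqref{eq:F} gives
\[
0=(\dv(h)-F_i)\cdot W^-\geq -W^-\cdot W^-.
\]
The intersection form is negative definite on any proper subset of the components of a connected fiber \cite[Th. 9.1.23]{Liu02}. Hence $W^-=0$.

Taking $i=r-1$ gives $W\geq0$. So $h$ is regular along the connected proper curve $Z_0\cup\dots\cup Z_{r-1}$, and is therefore constant on it. This proves (1).

Let $i\geq-1$ be minimal with $W\geq F_i$. If $i=-1$, then $W\geq Y_{r-1}$, which gives the first alternative in (2). Let $i\geq0$. The divisor $F_{i-1}-F_i$ has coefficient $1$ at $Z_i$ and coefficient $0$ at $Z_j$ for $j>i$. By \eqref{eq:claim} and minimality, $Z_i$ does not occur in $W-F_i$. Thus $\dv(h)-F_i$ is effective near $Z_i$, does not contain $Z_i$, and has intersection number $0$ with it. It is therefore disjoint from $Z_i$. So at every cusp of depth $i$, the value of $h$ is a unit times $(\zeta_\ell-1)/(\zeta_{\ell^{r-i}}-1)$. This proves (2).

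The group $\G(\ell^r)$ acts on $\cX$ through $\SL_2(\Z/L)$ and preserves each $Z_i$, so it preserves $\cB$. It is enough to prove (3) when $\gamma$ reduces to one of the generators $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ modulo $L$. These fix the cusps $1/(L\ell^i)$ and $L/\ell^i$ respectively. So $h\circ\gamma-h$ vanishes at some cusp of each depth $i<r$, and the first alternative in (2) holds for it.
\end{proof}

\begin{lem}\label{lem:integral}
For every $\ell$, the function $h$ of Lemma \ref{lem:dual}(3) lies in $\cB$, where $N=N'\ell^r$ and $N'\mid L$.
\end{lem}
\begin{proof}
Suppose that $h$ has a pole of order $j>0$ along $Z_r$. Then $\ell^jh\in\cB$ has non-zero restriction to $Z_r$. This restriction is regular away from the cusps by Proposition \ref{prop:values}(1). It is regular at the cusps and vanishes at $\infty$, because $h$ has integral principal part and no constant term. This is impossible on a proper curve.
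\end{proof}

\subsection{Constant terms of modular forms}
For $r\geq1$, put
\[
\Psi_r(z):=\eta(\ell^rz)^\ell/\eta(\ell^{r-1}z).
\]
We use the standard criteria for eta quotients (cf. \cite[\S 3]{Li75}). The form $\Psi_r$ has weight $\frac{\ell-1}{2}$, and its zeros are exactly the cusps of depth $r$. Its expansion is a power of $q$ times a unit of $\Z[[q^{\ell^{r-1}}]]$. The power $\Psi_r^{24}$ is modular for $\G_0(\ell^r)$. So are $\Psi_r^2$ if $\ell\geq5$, and $\Psi_r^6$ if $\ell=3$. If $\ell=3$ and $r\geq2$, then $\Psi_r=\Psi_2(3^{r-2}z)$ is itself modular for $\G_0(3^r)$ with character $(\frac{\cdot}{3})$, and $\Psi_2\in q\Z[[q^3]]$. If $\Psi_r^j$ has integral weight $\kappa$, the transformation law of $\eta$ gives
\begin{equation}\label{eq:Psi}
v(\Psi_r^j[x])=-\kappa\Big(r+\frac1{\ell-1}\Big)\qquad\text{for $x$ of depth $0$.}
\end{equation}

Bounds like the next one, and the use of intersection theory to prove them, go back to \cite[VII.3]{DR73}; see also \cite{Ed06,Kl23,Zy20}. We will also need the case of equality.

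\begin{lem}\label{lem:const}
Let $r\geq1$, and let $f\in\cO[[q]]$ be a modular form of weight $\kappa\geq1$ for $\G$. Then
\[
v(f[x])\geq-\kappa\Big(r+\frac1{\ell-1}\Big)\qquad\text{for all $x$ of depth $0$.}
\]
Suppose that equality holds for some such $x$. Then $f[y]\neq0$ for all $y$ of depth less than $r$. If moreover $\ell=3$ and $\kappa=2$, then $\den(y)^2f[y]/f[0]\equiv1$ modulo the maximal ideal for all $y$ of depth $0$.
\end{lem}
\begin{proof}
Apply Proposition \ref{prop:values}(1) to $f^{12(\ell-1)}/\Psi_r^{24\kappa}\in\cB$. For the last assertion apply it to $f^3/\Psi_r^6$, and use that cubing is injective in characteristic $3$.
\end{proof}

\section{The index of $\cI^D_{M,N}$}\label{sec:index}
In this section we assume that $\ell\mid QD$. We prove that $k=v(\cM)$ if $\ell\geq5$, and we obtain bounds for $\ell=2$ and $3$.

\subsection{A formula for the index}
Let $\Sigma$ be a set of representatives for the cusps of $X_0(N')$, with denominators dividing $N'$ and with $0\in\Sigma$. It also represents the cusps of depth $0$ on $X_0(N)$. Let $w(x)$ be the width of $x$ on $X_0(N')$, and put
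\[
u(x)=\prod_{p\mid N'}u_p(x),\qquad \Lambda(h)=\sum_{x\in\Sigma}w(x)u(x)h(x).
\]
The integer $u(x)$ is prime to $\ell$ if $\den(x)=\gcd(D,N')$. If $MD=\ell$, then $\Lambda(h)=N'h(0)$. If $MD\neq\ell$, then $\Lambda(1)=0$. Indeed, $\Lambda(1)$ is a product of local factors, and with $e=e(p)$ the factor at $p$ is $p^e-p\cdot p^{e-1}$ for $p\mid M$, and $p^e(p-1)-(p-1)p^{e-2}p^2$ for $p\mid D$.

By \eqref{eq:E}, there is a constant $A$ such that $E[x]=A\den(x)^{-2}u(x)$ for all $x$ of depth $0$. Moreover:
\begin{itemize}
\item if $\ell\mid Q$, then $v(A)=a-2$, and $E[y]=0$ for $y$ of positive depth;
\item if $\ell\mid D$, then $v(A)=a-3$, $E[x+j/\ell]=-E[x]/(\ell-1)$ for $x$ of depth $0$ and $\ell\nmid j$, and $E[y]=0$ for $y$ of depth at least $2$.
\end{itemize}
Since $a_0(E)=0$, Lemma \ref{lem:dual}(1) provides a cusp form $f$ with
\begin{equation}\label{eq:g}
g:=\ell^{-k}(E-f)\in M_2(\G_0(N),\Z),\qquad g[x]=\ell^{-k}E[x]\quad\text{for all }x\in\Q.
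\end{equation}

Let $\cA=\cA(N)$ be the ring of $\G_0(N)$-invariant elements of $\cB$. For $r\geq2$ and $h\in\cA$, we have $U_\ell h\in\cA(N/\ell)$, and we put
\[
h^\flat:=h-V_\ell U_\ell h=h-\frac1\ell\sum_{j\bmod\ell}h(z+j/\ell)\in\cA.
\]

\begin{prop}\label{prop:formula}
We have $k=a+r-2+\nu$, where
\[
\nu=\min_{h\in\cA}v(\Lambda(h))\ \text{ if }\ell\mid Q,\qquad \nu=\min_{h\in\cA}v(\Lambda(h^\flat))\ \text{ if }\ell\mid D.
\]
\end{prop}
\begin{proof}
For $h\in\cA$, let $R(h)$ be the sum of $\Res_x(E)h(x)$ over the cusps of depth less than $r$. Lemma \ref{lem:res}, applied to $hg$, gives $v(R(h))\geq k$. The residues of $E$ at depth $r$ vanish, so Lemmas \ref{lem:dual}(3) and \ref{lem:integral} give an $h$ for which equality holds.

If $\ell\mid Q$, then $R(h)=\ell^rA\,\Lambda(h)$. If $\ell\mid D$, the cusps of depth $1$ are the $x+j/\ell$ with $x\in\Sigma$ and $0<j<\ell$, and they have width $\ell^{r-2}w(x)$. So
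\[
R(h)=\ell^rA\sum_{x\in\Sigma}w(x)u(x)\Big(h(x)-\frac1{\ell-1}\sum_{j=1}^{\ell-1}h(x+j/\ell)\Big)=\frac{\ell^{r+1}A}{\ell-1}\Lambda(h^\flat).\qedhere
\]
\end{proof}

\subsection{The lower bound}
\begin{lem}\label{lem:trace}
Let $r\geq2$, let $h\in\cA$, and let $x$ have depth $0$. Put $\lambda=0$ if $\ell$ is odd and $\lambda=2$ if $\ell=2$. Then
\[
v(h^\flat(x))\geq s-1-\lambda\qquad\text{and}\qquad v(h^\flat(x)-h^\flat(0))\geq s-\lambda.
\]
If $r$ is odd, then $v(h^\flat(x))\geq s-\lambda$.
\end{lem}
\begin{proof}
Replacing $x$ by a $\G_0(N)$-equivalent number, we may assume that $x=\gamma0$ with $\gamma\in\G(\ell^r)$. Put $\zeta=\zeta_{\ell^s}$. For $b\in(\Z/\ell^s)^\times$, let
\begin{equation}\label{eq:hb}
h_b:=\sum_{n\equiv b\ (\ell^s)}a_n(h)q^n=\ell^{-s}\sum_{j\bmod\ell^s}\zeta^{-bj}h(z+j/\ell^s),
\end{equation}
so that $h^\flat=\sum_bh_b$. Since $2s\leq r$, translation by $j/\ell^s$ conjugates $\G$ into $\G_0(N)$. It also preserves the set of numbers of depth less than $r$. Hence $h_b\in\cB$, and the values of $h_b$ at these numbers lie in $K(\zeta)$.

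Let $\sigma_t\in\operatorname{Gal}(K(\zeta)/K)$ send $\zeta$ to $\zeta^t$. By Section \ref{sec:cusps}, it sends the cusp $x+j/\ell^s$ of $X_0(N)$ to $x+t^{-1}j/\ell^s$, where $t^{-1}$ is an inverse modulo $\ell^s$. Therefore $\sigma_t(h_b(x))=h_{bt^2}(x)$. If $\tau$ denotes the number of square roots of $1$ modulo $\ell^s$, we obtain
\[
\tau\, h^\flat(x)=\sum_{b\text{ modulo squares}}\Tr_{K(\zeta)/K}h_b(x),\qquad v(\tau)\leq\lambda.
\]
The different of $K(\zeta)/K$ has valuation $s-\frac1{\ell-1}$. So $v(y)\geq\frac1{\ell-1}$ implies $v(\Tr y)\geq s$, and consequently $v(y)\geq0$ implies $v(\Tr y)\geq s-1$. The first two inequalities now follow from parts (1) and (3) of Proposition \ref{prop:values}.

Let $r=2s+1$. It remains to exclude the second alternative of Proposition \ref{prop:values}(2) for $h_b$. If $i\leq s$, then $r-i>s$, and $\frac1{\ell-1}-\frac1{\p(\ell^{r-i})}$ is not in the value group of $K(\zeta)$. If $s<i<r$, then $i-1\geq r-i$. So $y$ and $y+1/\ell$ are the same cusp of $X_0(N)$ whenever $\den(y)=\ell^i$, and \eqref{eq:hb} gives $h_b(1/\ell^i)=0$.
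\end{proof}

\begin{prop}\label{prop:lower}
We have $k\geq v(\cM)$, unless $\ell=2$ and $2\mid D$. In that case $k\geq v(\cM)-2$.
\end{prop}
\begin{proof}
If $MD\neq\ell$, then $\Lambda(h)=\Lambda(h-h(0))$ for every $h\in \cA$. The values of $h$ on $\Sigma$ lie in $\cO$ and are congruent modulo $\ell$, so $\nu\geq1$ if $\ell\mid Q$. If $\ell\mid D$, Lemma \ref{lem:trace} gives $\nu\geq s-1-\lambda$, and it gives $\nu\geq s-\lambda$ when $MD\neq\ell$ or $r$ is odd. Now compare Proposition \ref{prop:formula} with \eqref{eq:vM}.
\end{proof}

\subsection{The upper bound}
\begin{prop}\label{prop:upper}\leavevmode
\begin{enumerate}
\item If $\ell\mid Q$, then $k\leq a+r-1+\frac2{\ell-1}$.
\item If $\ell\mid D$, then $k\leq a+2r-s-2+\frac2{\ell-1}$, and the inequality is strict if $r\geq3$.
\item If $\ell\mid D$ and $\ell\geq5$, then $k\leq a+r+s-2$.
\item If $MD=\ell$ is odd, $r$ is even and $\ell^r\neq9$, then $k\leq a+r+s-3$.
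\end{enumerate}
Equality in (1) or (2) forces $u$ to have no zero on $\Sigma$. For $\ell=3$ it forces $u$ to be a non-zero constant modulo $3$.
\end{prop}
\begin{proof}
Let $g$ be as in \eqref{eq:g}, and choose $x_0\in\Sigma$ with $u(x_0)$ prime to $\ell$.

(1) The integral form $U_\ell^{r-1}g$ has level $N'\ell$. Since $U_\ell E=\ell E$, we have $(U_\ell^{r-1}g)[x]=\ell^{r-1-k}E[x]$. Lemma \ref{lem:const}, with $1$ in place of $r$ and with $x=x_0$, gives $r-1-k+a-2\geq-2-\frac2{\ell-1}$.

(2) Define $g_1$ from $g$ as in \eqref{eq:hb}, with $b=1$. It is an integral form of weight $2$ for $\G$. For $x$ of depth $0$,
\[
g_1[x]=\ell^{-s}g[x]\Big(1-\frac1{\ell-1}\sum_{j=1}^{\ell-1}\zeta_\ell^{-j}\Big)=\frac{g[x]}{\p(\ell^s)}.
\]
Lemma \ref{lem:const} gives $a-3-k-(s-1)\geq-2r-\frac2{\ell-1}$. If $r\geq3$, all the numbers $\ell^{1-r}+j/\ell^s$ have depth $r-1\geq2$. Then $g_1[\ell^{1-r}]=0$, so the inequality is strict. The assertions about equality in (1) and (2) also follow from Lemma \ref{lem:const}.

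(3) Choose a prime $t\nmid N$ with $t^2\not\equiv1\pmod\ell$, and put $g'=g-V_tg$. Then $g'[x]=0$ if $t\mid\den(x)$, and $g'[x]=(1-t^{-2})g[x]$ otherwise. The form $F=U_\ell^{r-1}(g'^2)$ is integral, of weight $4$ and level $N't\ell$. By \eqref{eq:UV}, for $x$ of depth $0$,
\[
F[\ell^{r-1}x]=\ell^{3(r-1)}\sum_{j\bmod\ell^{r-1}}g'[x+j/\ell^{r-1}]^2=\frac{\ell^{3r-2}}{\ell-1}\,g'[x]^2.
\]
This vanishes for $x=1/t$. So the inequality of Lemma \ref{lem:const}, with $1$ in place of $r$, is strict for $F$. Taking $x=x_0$, we find
\[
3r-2+2(a-3-k)>-4-\frac4{\ell-1}\geq-5.
\]
The left side is an integer, so it is at least $-4$. Hence $k\leq a+\lfloor 3r/2\rfloor-2$.

(4) By Proposition \ref{prop:formula}, it is enough to find $h\in\cA$ with $h=h^\flat$ and $v(h(0))=s-1$. Let $\omega$ be the Teichm\"uller character modulo $\ell$, and let
\[
G_\omega=-\frac{B_{1,\omega}}2+\sum_{d,d'\geq1}\omega(d)q^{dd'}\in M_1(\G_0(\ell),\omega).
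\]
We have $G_\omega[0]=iL(1,\omega)/2\pi=-\mathfrak g(\omega)B_{1,\omega^{-1}}/2\ell$, where $\mathfrak g(\omega)$ is the Gauss sum. By Stickelberger's theorem $v(\mathfrak g(\omega))=\frac{\ell-2}{\ell-1}$, and $\ell B_{1,\omega^{-1}}=\sum_{d=1}^{\ell-1} d\,\omega^{-1}(d)$ is a unit. Hence $v(G_\omega[0])=-1-\frac1{\ell-1}$. Now put
\[
\Phi:=\sum_{\substack{d,d'\geq 1\\ d\equiv d'\ (\ell^s)}}\omega(d)q^{dd'}=\frac1{\p(\ell^s)}\sum_{\chi\bmod\ell^s}\ \sum_{d,d'\geq1}\chi\omega(d)\,\chi^{-1}(d')\,q^{dd'},
\]
where all characters vanish on multiples of $\ell$. For $\chi=1$ and $\chi=\omega^{-1}$, the inner sum is $G_\omega-V_\ell G_\omega$. For any other $\chi$, it is the Eisenstein series attached to two non-trivial characters of conductor dividing $\ell^s$ \cite[\S 4.8]{DS05}. Such a series vanishes at the cusp $0$, because its $L$-series is entire. Thus $\Phi\in M_1(\G_0(\ell^r),\omega)$ and
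\[
\Phi[0]=\frac{2(1-\ell^{-1})}{\p(\ell^s)}G_\omega[0]=2\ell^{-s}G_\omega[0].
\]
If $\ell\geq5$, then $G_\omega\in\cO[[q]]$, and we take $h=\Phi\cdot(V_\ell^{r-1}G_\omega)^{\ell-2}/\Psi_r^2$. If $\ell=3$ and $r\geq4$, we take $h=\Phi/\Psi_r$. In both cases $h\in\cA$ and $h/\Phi\in\cO((q^\ell))$, so $h=h^\flat$. By \eqref{eq:UV} and \eqref{eq:Psi}, $v(h(0))=v(\Phi[0])+r+\frac1{\ell-1}=s-1$.
\end{proof}

For $\ell\geq5$ we have $\frac2{\ell-1}<1$. So Propositions \ref{prop:lower} and \ref{prop:upper} give $k=v(\cM)$. Together with \eqref{eq:ordinary}, this proves Theorem \ref{thm:main} at every prime $\ell\geq5$.

\section{The index at $3$ and at $2$}\label{sec:small}
In this section we complete the proof of Theorem \ref{thm:main}.

\subsection{The prime $3$}\label{sec:three}
Let $\ell=3$. By \eqref{eq:ordinary}, we may assume that $3\mid QD$. If $3\mid D$ and $r\geq3$, Proposition \ref{prop:lower} and Proposition \ref{prop:upper}(2), (4) give $\beta=0$ for even $r$, and $\beta\in\{0,1\}$ for odd $r$.

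Assume from now on that $3\mid Q$ or $r=2$. Call $(M,D)$ \textsf{special} if $QD=3$ and every prime factor of $M$ is congruent to $2$ modulo $3$. By the table in Section \ref{sec:eis}, this holds exactly when $u$ is a non-zero constant modulo $3$. We have $a=-1$ for special pairs and $a\geq0$ for the others. Propositions \ref{prop:formula}, \ref{prop:lower} and \ref{prop:upper} say that
\[
\nu\leq2,\qquad \nu\leq1\text{ unless $(M,D)$ is special},\qquad \nu\geq1\text{ unless }MD=3.
\]
So $\beta=0$ if $MD\neq3$ and the pair is not special. Two cases remain. In both we use, for a prime $p\equiv2\pmod3$, the function
\[
\xi_p:=\Psi_2(pz)/\Psi_2(z)\in\cA(9p)\cap q\Z[[q^3]].
\]
It satisfies $\xi_p^\flat=\xi_p$ and $\xi_p(0)=1/p$. Its value at the cusp of level $p$ is a rational root of unity that is congruent to $1/p$ modulo $3$, so this value is $-1$.

\vspace{2mm}\noindent
\textbf{Case 1: $MD=3$ and $r=2$.} The curve $X_0(9)$ has genus $0$, so we may assume that $Q>1$. Then $\beta=\nu\in\{0,1\}$. If $Q$ has a prime factor $p\equiv2\pmod3$, then $\xi_p$ shows that $\nu=0$.

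Otherwise $\G_0(3N')$ has an elliptic point of order $3$. The substitution $z\mapsto 3z$ identifies the group generated by $\G_0(9N')$ and $z\mapsto z+1/3$ with $\G_0(3N')$. The subgroup $\G_0(9N')$ is normal of index $3$ and has no elliptic elements. Hence translation by $1/3$ fixes a point of $X_0(N)$ whose elliptic curve is isogenous to the curve with $j=0$. This point has supersingular reduction at $3$. For $h\in\cA$, the functions $h_1,h_2$ of \eqref{eq:hb} lie in $\cA$. They are non-trivial eigenfunctions of the translation, so they vanish at that point. By Proposition \ref{prop:values}(1), neither $h_1(0)$ nor $h_2(0)$ is a unit. Thus $\nu=1$.

\vspace{2mm}\noindent
\textbf{Case 2: $(M,D)$ is special and $M>1$.} If $r=1$, then $0\leq k=\nu-2$, so $\nu=2$ and $\beta=0$. If $r\geq2$, then $\beta=\nu-1$.

Suppose that $r\geq 2$ and that $M$ is not exceptional. Then $N'=p^e$ with $v(p+1)=1$. The function $h=\xi_p(3^{r-2}z)\in\cA$ has $\Lambda(h)=p^{e-1}(p+1)$, and $h=h^\flat$ if $r=2$. So $\nu=1$.

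Suppose that $M$ is exceptional. We show that $9\mid\Lambda(h)$ for all $r\geq1$ and all $h\in\cA(3^rN')$, which gives $\nu=2$. We have just seen this for $r=1$. For $r\geq2$ we have $\Lambda(h)=\Lambda(h^\flat)+\Lambda(U_3h)$, because $x\mapsto3x$ permutes the cusps of each level dividing $N'$. By induction it is enough to treat $h^\flat$, and Lemma \ref{lem:trace} does this for $r\geq4$.

Let $r\in\{2,3\}$, so that $h^\flat=h_1+h_2$ with $h_b\in\cA$. Fix a prime $p\mid M$. The expansions of the weight $2$ forms $\Psi_2\Psi_r$ and $V_p(\Psi_2\Psi_r)$ are supported on the two different non-zero classes modulo $3$. Given $b$, let $F$ be the one for which $Fh_b$ is invariant under $z\mapsto z+1/3$. The form $F$ vanishes at the cusps of depth at least $2$. Its constant term at $x\in\Sigma$ is $cu'(x)$, where $v(c)=-r-3$ by \eqref{eq:Psi}. For the first form $u'=1$. For the second, $u'(x)$ is $1$ if $p\mid\den(x)$ and $p^{-2}$ otherwise. The residues of $Fh_b$ at $x$ and at $x\pm1/3$ are equal, so Lemma \ref{lem:res} gives
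\[
\sum_{x\in\Sigma}w(x)u'(x)h_b(x)\in 3^{-r-1}c^{-1}\cO=9\cO.
\]
Now $\Lambda(1)=0$, and modulo $3$ we have $u\equiv u'\equiv1$ and $h_b(x)\equiv h_b(0)$. Therefore
\begin{equation}\label{eq:nine}
\Lambda(h_b)\equiv\sum_{x\in\Sigma}w(x)u'(x)\big(h_b(x)-h_b(0)\big)\equiv-h_b(0)\sum_{x\in\Sigma}w(x)u'(x)\pmod9.
\end{equation}
The last sum is the index of $\G_0(N')$ in $\SL_2(\Z)$, or that index divided by $p$. It is divisible by $9$ since $M$ is exceptional. This proves all the assertions about $\beta$.

\begin{rem}\label{rem:54}
For $(M,N,D)=(1,27,3)$ we have $T_2=0$, so the index divides $3$ and $\beta=0$. For $(2,54,3)$, the congruence \eqref{eq:nine} still holds and its last sum is divisible by $3$. Also $3\mid h_b(0)$, because $h_b(1/9)=0$. So $\beta=1$ in this case.
\end{rem}

\subsection{The prime $2$}
Let $\ell=2$. If $2\mid QD$, then Proposition \ref{prop:lower} and Proposition \ref{prop:upper}(1), (2) give $-2\leq k-v(\cM)\leq3$. Since $k\geq0$, it follows that $-2\leq\alpha\leq3$. If $QD$ is odd and greater than $1$, then $\alpha=0$ by \eqref{eq:ordinary}.

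Let $QD=1$. It remains to show that $k=a+v(\varepsilon)$. By Lemma \ref{lem:dual}(2), we may assume that $N=M$. Then $v(a_0(E))=a$ and $\Res_{1/d}(E)=\mu(N/d)\,a_0(E)$ for $d\mid N$, where $\mu$ is the M\"obius function.

\vspace{2mm}\noindent
\textbf{The lower bound.} Let $p_0$ be the least prime factor of $N$. There is a form $\Theta\in1+\varepsilon q\cO[[q]]$ of weight $2$ for $\G_0(p_0)$. If $p_0\not\equiv1\pmod4$, take $\frac{24}{p_0-1}(1-p_0V_{p_0})G$. If $p_0\equiv1\pmod4$, then $\varepsilon=2$, and we take the theta series of a maximal order in the definite quaternion algebra of discriminant $p_0$. The residues of $\Theta$ on $X_0(p_0)$ are $\pm1$, and all other primes dividing $N$ are congruent to $-1$ modulo $\varepsilon$. So on $X_0(N)$ we have $\Res_{1/d}(\Theta)\equiv\mu(N/d)\pmod\varepsilon$.

Let $h$ be as in Lemma \ref{lem:dual}(3). By Lemma \ref{lem:integral} and Proposition \ref{prop:values}(1), its values at the cusps other than $\infty$ are integral. Since $\Res_\infty(h\Theta)\equiv0\pmod\varepsilon$, the residue theorem gives $\sum_{d\mid N,\,d\neq N}\mu(N/d)h(1/d)\equiv0\pmod\varepsilon$. Thus $k\geq a+v(\varepsilon)$.

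\vspace{2mm}\noindent
\textbf{The upper bound.} Put $j=k-a$, and take $f$ as in Lemma \ref{lem:dual}(1) with $t=2^k$. The series $(1-V_2)E$ equals $E^1_{M,2N}$ if $N$ is odd and $E^2_{M/2,2N}$ if $N$ is even. It has the same invariant $a$, and it is congruent to $(1-V_2)f$ modulo $2^k$. So Proposition \ref{prop:upper}(1), (2) gives $j\leq2$ for odd $N$ and $j\leq3$ for even $N$.

The forms $(E-f)/a_0(E)$ and $24(1-2V_2)G$ are then both congruent to $1$ modulo $2^j$. By Lemma \ref{lem:res} at level $2N'$, their constant terms at the cusps of even level are congruent modulo $2^j$. For $p\mid N'$, these constant terms at the cusp of level $2N'/p$ are $-1/p$ and $1$. Hence $2^j\mid p+1$, and so $j\leq v(\varepsilon)$. This completes the proof of Theorem \ref{thm:main}.\qed

\vspace{2mm}
The next result shows that a formula for $\alpha$ with $QD$ even must involve more than congruence conditions on the individual primes.

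\begin{prop}\label{prop:legendre}
Let $p$ and $p'$ be distinct primes congruent to $3$ modulo $4$, and let $(M,N,D)=(p,2pp',1)$. Then $\alpha=1$ if $(\frac{p'}p)=1$, and $\alpha=0$ otherwise.
\end{prop}
\begin{proof}
Here $v(\cM)=a>0$, $\alpha=\nu-1$ and $\Lambda(h)=pp'(h(0)-h(1/p))$. Since $u(1/p')=0$, Propositions \ref{prop:lower} and \ref{prop:upper} give $\alpha\in\{0,1\}$.

Suppose that $(\frac{p'}p)=1$. Let $\theta\equiv1\pmod2$ be the theta series of the ring of integers of $\Q(\sqrt{-p})$. It has weight $1$, level $p$ and character $(\frac{\cdot}{p})$, and its constant terms are units at $2$. The function $V_{p'}\theta/\theta$ takes the value $1/p'$ at $0$ and $1/p$, and the value $1$ at $1/p'$ and $1/pp'$. Put
\[
\vartheta=\tfrac12(\theta-V_{p'}\theta),\qquad g_{p,p'}=\tfrac12\big(\vartheta^2-V_2(\vartheta\theta)\big)\in M_2(\G_0(N),\Z).
\]
Then $g_{p,p'}[x]$ has valuation $-3$ for $x=0,1/p$, and it vanishes for $x=1/p',1/pp'$. For $h\in\cA$, Lemma \ref{lem:res} applied to $(h-h(0))g_{p,p'}$ gives $v(h(1/p)-h(0))\geq2$. So $\alpha=1$.

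Suppose that $(\frac{p'}p)=-1$ and $\alpha=1$. The form $g$ of \eqref{eq:g} then has $v(g[0])=-3$, and it vanishes at $1/p'$ and $1/pp'$. By quadratic reciprocity $(\frac{p}{p'})=1$, so the previous paragraph applies to $g_{p',p}$. The eta quotient $B=\Psi_1(z)^2\Psi_1(pz)^2$ has weight $2$ for $\G_0(2p)$, and $v(B[0])=-4$. Among the cusps of depth $0$, the form $g\,g_{p',p}/B$ has a non-zero residue only at $0$, and that residue has valuation $1-3-3+4=-1$. This contradicts Lemma \ref{lem:res}.
\end{proof}

\section{Rational Eisenstein primes}\label{sec:support}
In this section we prove Theorem \ref{thm:support}.

\subsection{The exceptional primes}
Let $e(3)=2$, and suppose that $M=N^\rad/3$ is exceptional. By Theorem \ref{thm:main}(1)(b), the ideal $\fm=(3,\cI^3_{M,N})$ is maximal. We show that $\cC(N)[\fm]=0$.

The cusps are defined over $\Q(\zeta_{3N'})$, which has degree prime to $3$. So $\cC(N)\otimes\Z_3$ is a quotient of the Hecke module $\cD$ of Galois-stable cuspidal divisors of degree $0$ with coefficients in $\Z_3$. The residue map identifies $\cD\otimes\Q_3$, as a Hecke module, with the space of modular forms in the $\Q_3$-span of the $V_dG$ for $d\mid N$. This span is a tensor product over the primes $p\mid N$, and $T_p$ has characteristic polynomial $(X-1)(X-p)X^{e(p)-1}$ on the factor at $p$.

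Let $\cD'$ be the largest direct summand of $\cD$ on which $T_3$ and all the $T_p-1$ with $p\mid M$ are topologically nilpotent. It surjects onto the localization of $\cC(N)$ at $\fm$. No prime $p\mid M$ is congruent to $1$ modulo $3$, so $\cD'$ has rank at most $2$. It contains the divisors $C^1_{M,N}$ and $C^3_{M,N}$. The first has a unit coefficient at the cusp $0$ and coefficient $0$ at the cusp $1/3$, while the second has a unit coefficient at $1/3$. They are thus independent modulo $3$, and they form a basis of $\cD'$. By Theorem \ref{thm:known}(2), both of their classes have order $\p(M)$, which is prime to $3$. Hence $\cC(N)[\fm]=0$.

\subsection{The remaining primes}
Let $\fm=(\ell,\cI^D_{M,N})$ be any other rational Eisenstein prime, with $(M,D)$ as in Theorem \ref{thm:known}(1). The ideal $\fm$ does not change if we move $\ell$ from $D$ to $Q$, or if we move a prime $p\equiv1\pmod\ell$ from $M$ to $Q$, as long as $MD\neq1$ afterwards. It is enough to find a pair defining $\fm$ for which $\ell\mid\ord(M,N,D)$. Since $\fm$ is maximal, we have $k\geq1$ for every such pair. So it is also enough to find one with $k\leq v(\ord(M,N,D))$.

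\vspace{2mm}\noindent
\textbf{Case 1: $\ell$ is odd.} If $\ell\nmid D$, then either $\ell\mid M$ or $\ell^2\nmid N$, and we conclude by \eqref{eq:ordinary} or Theorem \ref{thm:yoo}.

If $\ell\mid D$ and $MD\neq\ell$, then $v(\ord(M,N,D/\ell))=a+r-1$. This is positive unless $\ell=3$, $r=2$ and $(M,D)$ is special. In that case $k\geq1$ forces $M$ to be exceptional, by Theorem \ref{thm:main}, and we have excluded this.

If $M=1$ and $D=\ell$, then $v(\ord(1,N,\ell))=\max\{0,a+r-2\}$. For $r=2$ this equals $k$ by Theorem \ref{thm:main}, because no prime factor of $Q$ is congruent to $1$ modulo $\ell$. For $r\geq3$ it is positive unless $N=27$. Finally, $\T(27)=\Z$, and $(0)-(\infty)$ has order $3$ on $J_0(27)$ \cite{Li75}.

\vspace{2mm}\noindent
\textbf{Case 2: $\ell=2$.} Every odd prime factor of $N$ divides $MD$. If there are at least two of them, we can arrange that one divides $QD$ and another divides $MD$. They contribute a multiple of $16$ to the product in Theorem \ref{thm:known}(2), so the order is even. If $N=2^r$, then $r\geq5$ because the genus is positive, and $M=1$ by Lemma \ref{lem:dual}(2). The order is then $2^{r-4}$, which is even.

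Let $N=2^rp^e$ with $p$ odd and $e\geq 1$. If $r=0$, the index and the order have the same $2$-part, by Theorems \ref{thm:main}(2) and \ref{thm:known}(2). If $2\mid M$, we arrange that $QD=p$ and use \eqref{eq:ordinary}. In the remaining case we arrange that $Q=2$. The order is then $\num(2^{r-3}(p-1))$ if $M=p$, and $2^{r-4}p^{e-2}(p^2-1)$ if $D=p$. It is even except possibly in the following two situations.
\begin{itemize}
\item $r=1$. Since $T_2\in\fm$, the ideal $\fm$ is not $2$-new \cite[Lem. 2.3]{Yoo19}. It therefore comes from a maximal ideal of $\T(N/2)$ with the same eigenvalues at all odd primes. By Theorem \ref{thm:known}(1), that ideal is $(2,\cI^D_{M,N/2})$. By the case $r=0$, the number $\ord(M,N/2,D)$ is even, and it has the same $2$-part as $\ord(M,N,D)$.
\item $r=2$ and $M=p\equiv3\pmod4$. Here we use the pair $(1,2)$, which also defines $\fm$. The function $h=\Psi_2(pz)^2/\Psi_2(z)^2$ lies in $\cA\cap q\Z[[q^2]]$, and $h(0)=1/p$. So Proposition \ref{prop:formula} gives $k\leq a=v(\ord(1,N,2))$.
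\end{itemize}
This completes the proof of Theorem \ref{thm:support}.\qed

\end{document}
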